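\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\calo}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cM}{\mathcal M}
\newcommand{\cB}{\mathcal B}
\newcommand{\gB}{\mathfrak B}
\newcommand{\gE}{\mathfrak E}
\newcommand{\gL}{\mathfrak L}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\rk}{\operatorname{rk}}

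\title{The Atiyah--Jones conjecture for Hopf surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a complex surface diffeomorphic to $S^1\times S^3$, with an
arbitrary Hermitian metric. Let $\cM_k$ be the moduli space of stable
bundles on $X$ of rank $r$, trivial determinant and $c_2=k$, that is, of
irreducible $SU(r)$-instantons of charge $k$. We prove that the inclusion
of $\cM_k$ into the space of gauge classes of irreducible connections is a
homotopy equivalence for $r\geq3$, and a homology equivalence for $r=2$,
through a range which tends to infinity with $k$. The proof replaces an
elliptic curve in $X$ by another elliptic curve. This turns $X$ into a ruled
surface, and we show that it does not change suitably framed bundles.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

Let $M\to M_0$ be a principal elliptic fibration over a compact K\"ahler
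manifold. It is called positive if some K\"ahler form on $M_0$ becomes exact
on $M$. The basic example is the Hopf manifold
$(\C^n\setminus0)/\Z\to\PP^{n-1}$. Verbitsky \cite{Ve} proved that for
$\dim M\geq3$ each stable bundle on $M$ comes from $M_0$, up to a twist by a
line bundle. His argument excludes dimension two, where the conclusion fails.
A Hopf surface carries large families of stable bundles which are not even
filtrable \cite{BH,Mo}. We show that these families are topologically as rich
as they can be: when $c_2$ grows, stable bundles approximate the space of all
topological bundles.

In gauge theory such a statement is known as the Atiyah--Jones conjecture.
Let $\cB_k$ be the space of gauge classes of irreducible $SU(r)$-connections
of charge $k$ on a closed oriented Riemannian 4-manifold, and
$\cM_k\subset\cB_k$ the moduli space of anti-self-dual ones. The conjecture
predicts that this inclusion is an equivalence, in homology and in homotopy,
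through a range growing with $k$. It was formulated for $S^4$ in \cite{AJ},
and proved there by Boyer, Hurtubise, Mann and Milgram \cite{BHMM} for $r=2$,
and by Kirwan \cite{Ki} and Tian \cite{Ti} in higher rank. For $r=2$,
Hurtubise and Milgram \cite{HM} treated ruled surfaces, and Gasparim
\cite{G1} rational surfaces. On an arbitrary 4-manifold, Taubes \cite{Ta}
proved a version for the direct limit over $k$. It produces classes in
$\cM_k$, but does not bound the topology of any single $\cM_k$ from above.
To my knowledge, the conjecture was not known for any non-K\"ahler complex
surface.

The case of $S^1\times S^3$ also occurs in physics. The sigma-model with
target $\cM_k$ is a proposed dual of string theory on
$AdS_3\times S^3\times S^3\times S^1$, and the low-degree cohomology of
$\cM_k$ enters this proposal (Witten \cite[\S2]{Wi}). The closest earlier
result is the connectedness of $\cM_k$ for $r=2$ on a classical elliptic Hopf
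surface, obtained by Gasparim and Ballico \cite{G2,BG} from the spectral
construction of Braam and Hurtubise \cite{BH}.

A map is \emph{$q$-connected} if it is bijective on $\pi_i$ for $i<q$ and
surjective on $\pi_q$. It is \emph{homology $q$-connected} if the same holds
for $H_i(\cdot\,;\Z)$.

\begin{theorem}\label{intro-main}
For each $r\geq2$ there is a constant $C_r$ with the following property. Let
$X$ be a complex surface diffeomorphic to $S^1\times S^3$, with any Hermitian
metric. Let $q\geq0$ and $k\geq C_r(q+1)^4$. Then $\cM_k\to\cB_k$ is
$q$-connected if $r\geq3$, and homology $q$-connected if $r=2$.
\end{theorem}

This is proved as Theorem \ref{main}. It covers every product of a round
$S^1$ and a round $S^3$, and also the Hopf surfaces which are not elliptic.

\begin{corollary}
In degrees less than $q$, the ring $H^*(\cM_k;\Q)$ is free
graded-commutative, with Poincar\'e series
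\[
\prod_{j=2}^r\frac{(1+t^{2j-3})(1+t^{2j-1})}{1-t^{2j}}\cdot
\prod_{j=3}^r\frac1{1-t^{2j-4}}.
\]
\end{corollary}

See Corollary \ref{cohomology} for the generators.

The main new ingredient is the following. The surface $X$ contains an
elliptic curve $F$, and $X\setminus F$ can be compactified by another
elliptic curve $F'$ to a ruled surface $Y$. The surfaces $X$ and $Y$ are not
bimeromorphic, since only $Y$ is algebraic. Nevertheless, they have the same
framed bundles.

\begin{theorem}
Let $V$ be a flat bundle on $X\setminus F=Y\setminus F'$ which extends flatly
to $X$, and whose monodromy is narrow (Definition \ref{narrow}). Then
holomorphic bundles on $X$ identified with $V$ along $F$ are equivalent to
holomorphic bundles on $Y$ identified with $V$ along $F'$.
\end{theorem}

The precise statement is Theorem \ref{exchange}. Bundles on $Y$ are described
by pencils of matrices over an elliptic curve. To these we apply Aumonier's
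h-principle \cite{Au1}, a descendant of Segal's theorem \cite{Se} on rational
maps. Elementary modifications along $F$ then remove the restriction on the
framing.

Several auxiliary ideas are borrowed. The dimension estimates use the methods
of Dr\'ezet--Le Potier \cite{DL} and Walter \cite{Wa}. The modifications of
unstable framings are variants of Friedman's allowable modifications
\cite{Fr}. The normal form and the removal of resonances are modelled on the
classical theory of Fuchsian $q$-difference equations (see \cite{Sa}).

We do not prove the homotopy version for $r=2$, nor treat positive
fibrations over curves of positive genus. The exponent $4$ is not expected to
be optimal.

Throughout, $r\geq2$ is fixed, and $C$ denotes various constants depending
only on $r$.

\section{Topological preliminaries}

\subsection{Highly connected maps}

\begin{definition}
A \textbf{$q$-equivalence} is a $q$-connected map if $r\geq3$, and a homology
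$q$-connected map if $r=2$. For $q<0$ there is no condition.
\end{definition}

\begin{lemma}\label{fibrewise}
Let $N\to Z$ be a submersion of manifolds, $\cT\to Z$ a fibration, and
$\kappa:N\to\cT$ a map over $Z$, with restrictions $\kappa_z$ to the fibres.
Then $\kappa$ is a $q$-equivalence in each of the following cases.
\begin{itemize}
\item[(a)] Every $\kappa_z$ is a $q$-equivalence.
\item[(b)] $Z$ is a complex vector space, $\Sigma\subset Z$ is a proper
linear subspace, and $\kappa_z$ is a $q$-equivalence for $z\notin\Sigma$ and
a $(q-2)$-equivalence for $z\in\Sigma$.
\end{itemize}
\end{lemma}

\begin{proof}
Statement (a) holds for any Serre microfibration $N\to Z$, in particular for
a submersion. See \cite[Theorem 1.3]{Ra} for homotopy and \cite[\S4]{Au2} for
homology.

For (b), let $c\geq1$ be the complex codimension of $\Sigma$, and
$N_\Sigma,\cT_\Sigma$ its preimages. Apply (a) over $Z\setminus\Sigma$ and
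over $\Sigma$. Let $N^+$ be the homotopy pushout of
$N\leftarrow N\setminus N_\Sigma\to\cT\setminus\cT_\Sigma$. Then $N\to N^+$
is a $q$-equivalence. Up to homotopy, $N^+$ and $\cT$ are obtained from
$\cT\setminus\cT_\Sigma$ by attaching $N_\Sigma\times D^{2c}$ and
$\cT_\Sigma\times D^{2c}$. So $(\cT,N^+)$ is a cobase change of
$(\cT_\Sigma,N_\Sigma)\times(D^{2c},S^{2c-1})$, and $N^+\to\cT$ is a
$(q-2+2c)$-equivalence.
\end{proof}

\begin{theorem}[Aumonier]\label{aumonier}
Let $V$ be a vector bundle on a smooth projective curve, such that
$H^0(V)\to H^0(V|_\xi)$ is onto for every divisor $\xi\geq0$ of degree $q+2$.
Let $\Xi\subset V$ be a closed algebraic subset of codimension at least $r$
in each fibre, forming a topological subbundle. Then the inclusion of
holomorphic sections of $V\setminus\Xi$ into continuous sections is a
$q$-equivalence.
\end{theorem}

\begin{proof}
By \cite[Theorem 1.1]{Au1}, applied to jets of order zero, the inclusion is
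an isomorphism on $H_i(\cdot\,;\Z)$ for $i\leq q$. If $r\geq3$, both spaces
are simply connected. Indeed, the first is the complement of a subvariety of
codimension at least $r-1$ in a vector space, and the second is a space of
sections, over a real surface, with $4$-connected fibre. So Whitehead's
theorem applies.
\end{proof}

\subsection{Moduli stacks}

The smooth stacks whose topology we use are quotients $[R/G]$ of manifolds by
linear groups, or increasing unions of such. The homotopy type of $[R/G]$ is
that of $R\times_GEG$. Replacing $EG$ by Stiefel manifolds, we get manifolds
mapping smoothly to $[R/G]$ with arbitrarily high connectivity. Hence
Lemma \ref{fibrewise}(a) can be used over such a stack.

A locus in an analytic stack \emph{has dimension at most $\delta$} if, in
each smooth chart of relative dimension $n$, it is covered by countably many
holomorphic images of manifolds of dimension at most $\delta+n$. We shall use
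the following consequence of transversality without comment: if a closed
subset of a smooth stack has complex codimension greater than $q$, then the
inclusion of its complement is $(q+1)$-connected.

We recall some facts from \cite{At,AB}. The stack of bundles on a compact
curve has the homotopy type of the space of maps from the curve to the
classifying space. The same holds with a trivialized determinant, or with a
framing at a point. For a bundle $A$ on an elliptic curve, let $\mu_i(A)$,
$1\leq i\leq\rk A$, be its Harder--Narasimhan slopes, repeated according to
rank. Put
\[
\langle A,B\rangle=\sum_{i,j}(\mu_i(A)-\mu_j(B))_+,\qquad t_+=\max(t,0).
\]
The Harder--Narasimhan filtration splits. The stack of bundles has dimension
zero, the stratum containing $A$ has codimension $\langle A,A\rangle$, and
\begin{equation}\label{hom}
\dim\Hom(A,B)\leq\langle B,A\rangle+\rk A\cdot\rk B .
\end{equation}

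\section{Stable bundles on Hopf surfaces}

\subsection{Hopf surfaces and the associated ruled surfaces}

By Kodaira \cite{Ko}, a complex surface diffeomorphic to $S^1\times S^3$ is a
primary Hopf surface $X=(\C^2\setminus0)/\langle\gamma\rangle$, where
\[
\gamma(x,y)=(\alpha x+\lambda y^m,\ \beta y),\qquad
0<|\alpha|\leq|\beta|<1,\quad m\geq1,\quad \lambda(\alpha-\beta^m)=0 .
\]
It contains the elliptic curve $F=\{y=0\}=\C^*/\alpha^\Z$.

\begin{example}
If $\lambda=0$ and $\alpha=\beta$, then $X\to\PP^1$ is a positive principal
elliptic fibration and $F$ is a fibre. For $\alpha>0$, the product metric on
$S^1\times S^3$ is Hermitian, with the ratio of the radii determined by
$\alpha$.
\end{example}

\begin{definition}
The \textbf{associated ruled surface} is
$Y=(\PP^1\times\C^*)/\langle\gamma\rangle$. We write
$p:Y\to T=\C^*/\beta^\Z$ for the projection, $\ell$ for a ruling, and
$F'=\{x=\infty\}\cong T$ for the section at infinity.
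\end{definition}

Thus $X\setminus F=Y\setminus F'$. The normal bundles of $F$ and $F'$ are
flat. The form $dx\wedge dy/xy$ (if $\lambda=0$) or $dx\wedge dy/y^{m+1}$ (if
$\lambda\neq0$) is invariant. Hence both surfaces have a non-zero effective
anticanonical divisor. On $X$ it is $F+D$ with $D>0$, and on $Y$ it is
numerically equivalent to $2F'$. Both surfaces have $\chi(\calo)=0$, and
$H^2(X;\Z)=0$.

Anti-self-duality is conformally invariant, so we may assume that the metric
on $X$ is Gauduchon. The Kobayashi--Hitchin correspondence \cite{Bu,LT} then
identifies $\cM_k$ with the Hausdorff moduli space of stable bundles with
trivial determinant and $c_2=k$. Stability is an open condition, stable
bundles are simple, and they satisfy $c_2\geq0$ by L\"ubke's inequality
\cite{LT}.

\subsection{Framed bundles}

Let $W$ be a bundle of rank $r$ and degree zero on $F$. A \textbf{framing} of
a bundle $E$ on $X$ is an isomorphism $E|_F\cong W$. Let $\gB_k(X,W)$ be the
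stack of framed bundles with $c_2=k$ and arbitrary determinant, and
$N_k(W)$ its open part where $E$ is stable.

A stable $E$ is simple, so $\Hom(E,E(-F))=\Hom(E,E(-D))=0$. By Serre duality,
\begin{equation}\label{vanish}
H^0(\End E(-F))=H^2(\End E(-F))=0 .
\end{equation}
Therefore restriction to $F$ is a smooth morphism at stable bundles, and
$N_k(W)$ is a manifold of dimension $-\chi(\End E(-F))=2rk$, carrying a
universal family.

Let $\cT_k(X,W)$ be the part with $c_2=k$ of the homotopy fibre of
\[
\Map(X,BGL_r)\to\Map(F,BGL_r)
\]
over $W$. It classifies topological framed bundles. We write $\kappa$ for the
classifying map of any family of framed bundles.

\begin{definition}
The bundle $W$ is \textbf{$(q,k)$-good} if $\kappa:N_k(W)\to\cT_k(X,W)$ is a
$q$-equivalence.
\end{definition}

For a bundle $W'$ of rank $r$ and degree zero on $F'$, define $\gB_k(Y,W')$
and $\cT_k(Y,W')$ in the same way. Here $c_1=aF'$, where $a$ is the degree on
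a ruling. The parts with given $a$ are denoted by $\gB_{k,a}$ and
$\cT_{k,a}$. On both surfaces $-\chi(E,E)=2rk$. Passing from a locus of
unframed bundles to its framed version increases the dimension by at most the
dimension of the automorphism group of the framing bundle. For a semistable
framing bundle this is at most $r^2$.

\subsection{Filtered bundles}

\begin{lemma}\label{filtered}
Let $S$ be $X$ or $Y$. Consider the bundles $E$ on $S$ with $-\chi(E,E)=2rk$
which admit an increasing filtration with torsion-free quotients
$E_1,\dots,E_n$, such that
\[
\Hom(E_i,E_i\otimes\omega_S)=0\ \text{ for all }i,\qquad
-\sum_{i<j}\chi(E_i,E_j)\geq k .
\]
They form a locus of dimension at most $2rk-k$.
\end{lemma}

\begin{proof}
We use the filtered $\Ext$ formalism of \cite{DL}, \cite[\S2.A]{HL}. In the
derived category, $\mathfrak g=\End E$ has a filtration with pieces
$R\mathcal Hom(E_i,E_j)$, which is self-dual under the trace pairing. Let
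$\mathfrak p$ be the part with $i\geq j$, let $\mathfrak n$ be the part with
$i>j$, and put $\mathfrak u=\mathfrak g/\mathfrak p$. Then
$\mathfrak p^\vee=\mathfrak g/\mathfrak n$, so
\[
h^2(\mathfrak p)=h^0(\mathfrak g/\mathfrak n\otimes\omega_S)
\leq\sum_i\dim\Hom(E_i,E_i\otimes\omega_S)+h^0(\mathfrak u\otimes\omega_S)
\leq h^0(\mathfrak u).
\]
The last inequality holds because $\omega_S^{-1}$ has a section and the
lowest cohomology sheaf $\mathcal H^0(\mathfrak u)$ is torsion-free.

A first-order deformation of $E$ to which the filtration extends lies in the
image $I$ of $H^1(\mathfrak p)\to H^1(\mathfrak g)$. The long exact sequence
gives
\[
\dim I-h^0(\mathfrak g)=h^1(\mathfrak p)-h^0(\mathfrak p)-h^0(\mathfrak u)
\leq-\chi(\mathfrak p)=2rk+\chi(\mathfrak u)\leq2rk-k .
\]
Over a smooth chart of relative dimension $e$, the filtrations are
parametrized by a relative Douady space, which is a countable union of
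manifolds \cite{Fu}. At the points under consideration, the projection of
these manifolds to the chart has rank at most $2rk-k+e$. Stratifying by rank
proves the lemma.
\end{proof}

A torsion-free sheaf is \textbf{irreducible} if it has no non-zero subsheaf
of smaller rank. Irreducible bundles are stable.

\begin{corollary}\label{reducible}
The bundles in $\gB_k(X,W)$ which are not irreducible form a locus of
dimension at most $2rk-k+\dim\Aut W$.
\end{corollary}

\begin{proof}
Such a bundle has a filtration with $n\geq2$ irreducible quotients $E_i$, of
ranks $r_i$. A non-zero map $E_i\to E_i\otimes\omega_X$ would be injective,
and its determinant would be a non-zero section of $\omega_X^{r_i}$. So there
is no such map. The double dual of $E_i$ is stable, hence
$k_i=c_2(E_i)\geq0$. Finally,
\[
-\sum_{i<j}\chi(E_i,E_j)=\sum_{i<j}(r_jk_i+r_ik_j)=\sum_i(r-r_i)k_i\geq k .
\qedhere
\]
\end{proof}

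\section{Framed bundles on the ruled surface}

This section is devoted to the following statement.

\begin{theorem}\label{ruled}
Let $W'$ be semistable of rank $r$ and degree zero, let $a\in\Z$, and let
$k\geq C(q+1)^4$. Then $\gB_{k,a}(Y,W')$ has a smooth open substack $\gL$ of
dimension $2rk$, whose complement has dimension less than $2rk-q$, and such
that $\kappa:\gL\to\cT_{k,a}(Y,W')$ is a $q$-equivalence.
\end{theorem}

Twisting by $\calo(F')$ changes $a$ by $r$, preserves $k$, and twists $W'$ by
a line bundle of degree zero. So we assume that
\[
q+r^2<a\leq q+r^2+r,\qquad\text{and put}\qquad b=a+r .
\]

\subsection{Splitting types on the rulings}

\begin{lemma}\label{generated}
The bundles in $\gB_{k,a}(Y,W')$ which fail to be globally generated on some
ruling form a locus of dimension at most $2rk-\min(k,a)+r^2$.
\end{lemma}

\begin{proof}
We forget the framing, at the cost of $r^2$. Let
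$\bigoplus_{i=1}^n\calo(a_i)^{r_i}$, with $a_1>\dots>a_n$, be the splitting
type of $E$ on the general ruling.

\emph{Case 1: $a_1-a_n\leq1$.} Since $\omega_Y$ has degree $-2$ on the
rulings, we have $\Hom(E,E\otimes\omega_Y(\ell))=0$. Hence
$H^2(\End E(-\ell))=0$ for every ruling $\ell$. So the stack of bundles is
smooth of dimension $2rk$ at $E$, and restriction to $\ell$ is smooth. A
bundle $\bigoplus_{i=1}^r\calo(m_i)$ of degree $a$ on $\PP^1$ with $m_r<0$
has codimension at least
\begin{equation}\label{P1}
\sum_{i<r}(m_i-m_r-1)\geq a+1 .
\end{equation}
Letting $\ell$ vary, we get codimension at least $a$.

\emph{Case 2: $a_1-a_n\geq2$.} Let $E_i$ be the quotients of the relative
Harder--Narasimhan filtration. Restriction to a general ruling shows that
$\Hom(E_i,E_i\otimes\omega_Y)=0$. Write
\[
c_1(E_i)=r_i(a_iF'+e_i\ell),\qquad
\operatorname{ch}_2(E_i)=r_i(a_ie_i-\Delta_i).
\]
The sheaf $E_i(-(a_i+1)F')$ has $p_*=0$ and torsion $R^1p_*$. Its Euler
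characteristic is $-r_i\Delta_i$, so $\Delta_i\geq0$. Each step of the
filtration restricts to a subsheaf of $W'$ on $F'$, so
$h_i=-(r_1e_1+\dots+r_ie_i)\geq0$, and $h_n=0$. Put $\delta_i=a_i-a_{i+1}$.
Riemann--Roch and summation by parts give
\begin{align*}
k&=\sum_i r_i\Delta_i+\sum_{i<n}\delta_ih_i,\\
-\sum_{i<j}\chi(E_i,E_j)
&=\sum_{i<j}r_ir_j\big(\Delta_i+\Delta_j+(a_i-a_j-1)(e_j-e_i)\big)\\
&=\sum_i r_i(r-r_i)\Delta_i+\sum_{i<n}(r\delta_i-r_i-r_{i+1})h_i .
\end{align*}
Either $n\geq3$, or $n=2$ and $\delta_1\geq2$. In both cases
$r\delta_i-r_i-r_{i+1}\geq\delta_i$. So the second sum is at least $k$, and
Lemma \ref{filtered} applies.
\end{proof}

\subsection{Pencils over the elliptic curve}

Suppose that $E$ is globally generated on every ruling. Then
$A=p_*E(-F')$ and $B=p_*E$ are bundles on $T$ of ranks $a$ and $b$. Both have
degree $-k$, and the framing gives an exact sequence
\begin{equation}\label{seq}
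0\to A\stackrel\iota\to B\to W'\to0 .
\end{equation}
Let $L=\calo(F')|_{F'}$. The relative Beilinson resolution is
\[
0\to p^*(A\otimes L)(-F')\stackrel\varphi\to p^*B\to E\to0,\qquad
\varphi|_{F'}=\iota .
\]
Given \eqref{seq}, call any map $\varphi$ with $\varphi|_{F'}=\iota$ a
\textbf{pencil}. Pencils are the sections of an affine bundle over $T$,
modelled on $V=\mathcal Hom(A,B)\otimes L^{-1}$. A pencil is
\textbf{non-degenerate} if it is injective at each point of $Y$. This says
that it avoids a closed subbundle $\Xi$ of codimension at least $r$, because
non-injective $b\times a$ matrices have codimension $r+1$ and a ruling has
dimension one. Taking cokernels identifies sequences \eqref{seq} with a
non-degenerate pencil and framed bundles which are globally generated on all
rulings.

Let $\gE$ be the stack of sequences \eqref{seq}. It is a vector bundle stack
of rank $-\chi(W',A)=rk$ over the stack of bundles $A$. So it is smooth of
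dimension $rk$, and its homotopy type classifies topological sequences
\eqref{seq}. Put $\eta=q+2$, and call \eqref{seq} \textbf{positive} if
\[
\mu_{\min}(B)>\mu_{\max}(A)+\eta .
\]
Let $\gE^+\subset\gE$ be the open substack of positive sequences. Let
$\gL\subset\gB_{k,a}(Y,W')$ be the open substack of positive sequences with a
non-degenerate pencil.

\begin{lemma}\label{slopes}
Suppose that \eqref{seq} is not positive, and put
$I_\nu=\langle A,A\rangle+\langle B,B\rangle-\nu\langle A,B\rangle$. Then
\[
I_1\geq\frac{rk}{ab}-\eta .
\]
If the sequence admits a non-degenerate holomorphic pencil, then also
\[
I_2\geq\frac1{b+1}\Big(\frac{rk}b-a\eta\Big).
\]
\end{lemma}

\begin{proof}
Let $n_A(t)$ be the number of slopes $\mu_i(A)\leq t$, and $A^{>t}$ the part
of $A$ with slopes greater than $t$. Use the same notation for $B$, and put
$\vartheta=n_B-n_A$. Then $\langle A,B\rangle=\int(a-n_A)n_B\,dt$. Since
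$\iota$ maps $A^{>t}$ into $B^{>t}$,
\[
r-\vartheta(t)=\rk B^{>t}-\rk A^{>t}\geq0 .
\]
Thus both terms of the integrand in
\[
I_1=\int\big(n_A(a-n_A)+n_B(r-\vartheta)\big)\,dt
\]
are non-negative. Let $t$ lie in the interval $[-k/a,-k/b)$, of length
$rk/ab$. If $t<\mu_{\max}(A)$, the first term is at least $1$. If
$t\geq\mu_{\max}(A)+\eta$, then $n_A=a$ and $0<n_B<b$, so the second term is
at least $1$. This proves the first inequality.

For the second, put $\Phi(t)=\int_{-\infty}^t\vartheta$. Then
\begin{equation}\label{I2}
I_2=\int n_B(r-\vartheta)\,dt-\sum_i\Phi(\mu_i(A)).
\end{equation}
We make three observations.

First, all slopes of $B$, and hence of $A$, are non-positive. Indeed, a
semistable $B_1\subset B$ of positive slope gives a non-zero map
$p^*B_1\to E$. Its leading term along $F'$ is a non-zero map
$B_1\to W'\otimes L^{-n}$ for some $n\geq0$, which is impossible. It follows
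that $\Phi(0)=\deg A-\deg B=0$.

Second, $\Phi(t)\leq0$ for $t\leq0$. Indeed, $\int_{-\infty}^tn_B$ is the
maximum of $t\rk Q-\deg Q$ over the quotients $Q$ of $B$, and likewise for
$A$. A quotient of $B$ is an extension of a quotient of $W'$ by a quotient of
$A$, and quotients of $W'$ have non-negative degree.

Third, $r-\vartheta(t)\geq1$ for $t<\mu_{\max}(B)$. The bundle
$p_*\calo(F')$ is an extension of $L$ by $\calo$, hence semistable of degree
zero. So $\varphi$ restricts to a pencil from $A^{>t}$ to $B^{>t}\neq0$. On a
ruling this embeds $\calo(-1)^{\rk A^{>t}}$ as a subbundle of
$\calo^{\rk B^{>t}}$, so the ranks cannot be equal.

Let $s=\mu_{\max}(B)-\mu_{\min}(B)$. By these observations, all summands in
\eqref{I2} are non-negative and $I_2\geq s$. Moreover, $\vartheta\geq-a$
everywhere, and $\vartheta=r$ on $[\mu_{\max}(B),0]$. We have
$\mu_{\max}(B)\leq-k/b+s$ and $0\leq\mu_{\max}(B)-\mu_{\max}(A)\leq s+\eta$.
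Hence
\[
I_2\geq\int_{\mu_{\max}(A)}^0\vartheta\,dt\geq r\Big(\frac kb-s\Big)-a(s+\eta)
=\frac{rk}b-a\eta-bs .
\]
Adding $b$ times the inequality $I_2\geq s$ finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{ruled}}

We have $\langle B,A\rangle=\langle A,B\rangle+rk$, so \eqref{hom} gives
\[
\dim\Hom(A,B),\ h^0(V)\ \leq\ rk+\langle A,B\rangle+ab .
\]
Fix the Harder--Narasimhan types of $A$ and $B$, and count the choices of
$A$, $B$, $\iota$ and of the isomorphism $B/A\cong W'$. The corresponding
part of $\gE$ has dimension at most $rk-I_1+ab+r^2$. Counting the pencil as
well, the corresponding part of $\gB_{k,a}$ has dimension at most
$2rk-I_2+2ab+r^2$. The numbers $a,b,\eta$ are at most $C(q+1)$. So for
$k\geq C(q+1)^4$, Lemmas \ref{generated} and \ref{slopes} show that
$\gE\setminus\gE^+$ has codimension greater than $q$, and that the complement
of $\gL$ has dimension less than $2rk-q$.

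Over $\gE^+$ we have $\mu_{\min}(V)>q+2$. Hence $H^1(V(-\xi))=0$ for
$\deg\xi\leq q+2$. In particular the affine bundle of pencils has a
holomorphic section, which identifies it with $V$, and holomorphic pencils
form an affine bundle of rank $rk$ over $\gE^+$. The stack $\gL$ is open in
it, so it is smooth of dimension $2rk$.

Let $\mathcal S$ be the fibration over the homotopy type of $\gE$ whose fibre
is the space of \emph{continuous} non-degenerate pencils. By
Theorem \ref{aumonier} and Lemma \ref{fibrewise}(a),
$\gL\to\mathcal S|_{\gE^+}$ is a $q$-equivalence. Hence so is
$\gL\to\mathcal S$.

The map $\kappa$ factors through the cokernel map $\mathcal S\to\cT_{k,a}$.
The space $\mathcal S$ classifies topological sequences \eqref{seq} with a
non-degenerate pencil. So its union over all $k$ is the space of sections of
a fibration over $T$, whose fibre classifies such data over a point. This
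fibre is the homotopy type of the stack of globally generated bundles of
degree $a$ on $\PP^1$, framed at infinity. Likewise, $\bigcup_k\cT_{k,a}$ is
the space of sections of a fibration over $T$ with fibre $\Omega^2_aBGL_r$,
the homotopy type of the stack of all framed bundles of degree $a$ on
$\PP^1$. The cokernel map is induced by the inclusion of these fibres, which
is $(2a+1)$-connected by \eqref{P1}. So $\mathcal S\to\cT_{k,a}$ is
$(2a-1)$-connected, and $2a-1\geq q$. \qed

\section{Exchanging the curve at infinity}

Let $R=(\PP^1\times\C)\setminus\{(0,0)\}$, with its action of $\gamma$. It
contains the cross $\Gamma=\{y=0\}\cup\{x=\infty\}$, whose branches meet at
the saddle point $(\infty,0)$ of $\gamma$. Removing one branch or the other
and dividing by $\gamma$ gives $X$ or $Y$.

For $g\in GL_r(\C)$, let $V_g$ be the trivial bundle on $R$ on which $\gamma$
acts by $g$. It defines flat bundles on $X$ and $Y$, also denoted by $V_g$.
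Their restrictions $W_g$ to $F$ and $W'_g$ to $F'$ are semistable of degree
zero.

\begin{definition}\label{narrow}
The matrix $g$ is \textbf{narrow} if $|\nu/\nu'|>|\beta|$ for any two of its
eigenvalues $\nu,\nu'$.
\end{definition}

\begin{theorem}\label{exchange}
Let $g$ be narrow. There is an isomorphism
$\gB_k(X,W_g)\cong\gB_k(Y,W'_g)$ which does not change bundles on
$X\setminus F=Y\setminus F'$. Under the classifying maps it corresponds to a
homotopy equivalence $\cT_k(X,W_g)\simeq\cT_k(Y,W'_g)$.
\end{theorem}

\begin{proof}
Consider $\gamma$-equivariant bundles on $R$ which are equivariantly
identified with $V_g$ along $\Gamma$. We show that restriction, to framed
bundles on $X$ and to framed bundles on $Y$, is an equivalence.

The two cases are treated together. In the coordinates $u=1/x$ and $y$,
\[
\gamma(u,y)=\Big(\frac u{\alpha+\lambda uy^m},\ \beta y\Big).
\]
For $X$, put $(v,w)=(u,y)$ and $f=\gamma$. For $Y$, put $(v,w)=(y,u)$ and
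$f=\gamma^{-1}$, and replace $g$ by $g^{-1}$. In both cases $f$ preserves
the two axes, and
\[
f(v,w)=(\sigma v+O(w),\ \tau w+O(w^2)),\qquad |\sigma|>1,\quad|\tau|\leq|\beta|.
\]
Here $(\sigma,\tau)$ is $(\alpha^{-1},\beta)$ or $(\beta^{-1},\alpha)$. We are
given an equivariant bundle $E$ off the axis $v=0$, framed along $w=0$, and
we have to extend it across $v=0$. Since $g$ is narrow, the operators on
matrices
\begin{equation}\label{nonres}
\xi\mapsto\sigma^{i}\tau^j\,\xi g-g\xi\qquad(i\leq0,\ j\geq1)
\end{equation}
are invertible, with uniformly bounded inverses.

\emph{Step 1: existence of an extension.} Trivialize $E$ near the annulus
$\{1\leq|v|\leq|\sigma|,\ w=0\}$, extending the framing. The action
$E_z\to E_{f(z)}$ becomes a matrix $G(z)$, holomorphic near the circle
$\{|v|=1,\ w=0\}$, with $G(v,0)=g$. A change of trivialization by $h$
replaces $G$ with $G'=(h\circ f)\,G\,h^{-1}$.

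Rescale $w$ by a small parameter $\varepsilon$. This gives $G_\varepsilon$
and $f_\varepsilon$, holomorphic in $\varepsilon$, with $G_0=g$ and
$f_0(v,w)=(\sigma v,\tau w)$. Let $\mathcal W$ be the Banach algebra of
matrix series $\sum_{i\in\Z,\,j\geq0}\xi_{ij}v^iw^j$ with
$\sum\|\xi_{ij}\|<\infty$. Let $\mathcal W_-$ be its part with $i\leq0$,
$j\geq1$, and $\Pi$ the projection onto $\mathcal W_-$. Elements of
$\mathcal W_-$ are bounded holomorphic functions on $\{|v|>1,\ |w|<1\}$, and
$f_\varepsilon$ maps a neighbourhood of $\{|v|=1,\ |w|\leq1\}$ into a compact
subset of this domain. Therefore
\[
(\varepsilon,\xi)\mapsto
\Pi\big((1+\xi\circ f_\varepsilon)\,G_\varepsilon\,(1+\xi)^{-1}\big)
\]
is a holomorphic map to $\mathcal W_-$, defined near the origin of
$\C\times\mathcal W_-$. It vanishes at the origin, and its derivative in
$\xi$ acts on the coefficients by \eqref{nonres}. By the implicit function
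theorem, for small $\varepsilon\neq0$ there is $h\in1+\mathcal W_-$ with
$\Pi G'=0$. Since $G'(v,0)=g$, the matrix $G'$ is holomorphic on the unit
bidisc and
\begin{equation}\label{normal}
G'\equiv g\pmod{vw}.
\end{equation}
The identity $h=(G')^{-1}(h\circ f)G$ and Morera's theorem continue $h$, and
then $G'$, across the circle $|v|=1$ for small $w$.

Take a box $\Delta=\{|v|<1+\delta,\ |w|<\delta\}$ with $\delta$ small. In the
original coordinates it is $\{|x|>\rho_1,\ |y|<\rho_2\}$, with
$|\lambda|\rho_2^m<(1-|\alpha|)\rho_1$. So $\gamma$ maps
$\{|x|\leq\rho_1,\ |y|<\rho_2\}$ into itself, and an orbit which leaves
$\Delta$ never returns. Hence the trivial bundle on $\Delta$, with the action
$G'$, defines an equivariant bundle on the neighbourhood
$\bigcup_n\gamma^n\Delta$ of $\Gamma$. By \eqref{normal}, it is framed along
$\Gamma$. Off the axis $v=0$, this neighbourhood covers a small
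neighbourhood of the elliptic curve $w=0$, where $h$ identifies the new
bundle with $E$. Gluing the two gives the extension.

\emph{Step 2: isomorphisms extend.} Take two equivariant bundles on $R$,
framed along $\Gamma$. Trivialize them near the saddle point, extending the
framings, so that the actions $G_1,G_2$ satisfy \eqref{normal}. A framed
isomorphism off the axis $v=0$ is a matrix
$\psi=1+\sum_{j\geq1}\psi_j(v)w^j$ with $(\psi\circ f)G_1=G_2\psi$, where the
$\psi_j$ are holomorphic on a punctured disc. Suppose that
$\psi_1,\dots,\psi_{j-1}\in v\,\calo$. The coefficient of $w^j$ gives
\[
\tau^j\psi_j(\sigma v)\,g-g\,\psi_j(v)\in v\,\calo ,
\]
and \eqref{nonres} shows that $\psi_j\in v\,\calo$. So $\psi$ extends across
$v=0$ near the saddle point, and equals $1$ there. By equivariance it extends
along the whole axis.

Step 1 works with holomorphic parameters, locally on the parameter space, and
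Step 2 works over any complex space. So we obtain an isomorphism of stacks.

\emph{Step 3: topology.} A topological framing extends to a neighbourhood of
the curve, uniquely up to a contractible choice. So topological framed
bundles on $X$, and on $Y$, are both equivalent to bundles $E$ on
$X\setminus F$ with a germ at infinity of an isomorphism $E\cong V_g$. On
both surfaces $c_1^2=0$, so $-c_2$ is the integral of $\operatorname{ch}_2$
of the compactly supported class $[E]-[V_g]$. This gives
$\cT_k(X,W_g)\simeq\cT_k(Y,W'_g)$.

A family of bundles on $R$ acquires two such germs, one from $X$ and one from
$Y$, and we must show that they are homotopic. The germs of trivializations
at the saddle point which extend the framing on $\Gamma$ form a convex set.
So they can be chosen continuously in the family. If $G$ is the resulting
action, then $g+t(G-g)$, $0\leq t\leq1$, deforms $V_g$ into our family near
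$\Gamma$, and is constant on $\Gamma$. It descends to framed deformations
near $F$ and near $F'$, which coincide off these curves. Both germs are
therefore obtained by trivializing the same deformation in the
$t$-direction, and any two such trivializations are homotopic. In particular,
the isomorphism of stacks preserves $k$.
\end{proof}

\begin{corollary}\label{narrowgood}
If $g$ is narrow and $k\geq C(q+1)^4$, then $W_g$ is $(q,k)$-good.
\end{corollary}

\begin{proof}
Identify the two stacks by Theorem \ref{exchange}, and fix $a$. Let $N$ be
the corresponding part of $N_k(W_g)$, and let $\gL$ be as in
Theorem \ref{ruled}. Both are smooth open substacks of dimension $2rk$. The
complement of $N\cap\gL$ has codimension greater than $q$ in $N$ by
Theorem \ref{ruled}, and in $\gL$ by Corollary \ref{reducible}. Since
$\kappa$ is a $q$-equivalence on $\gL$, it is one on $N\cap\gL$, and hence on
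$N$.
\end{proof}

\section{The Atiyah--Jones theorem for Hopf surfaces}

\subsection{Elementary modifications and arbitrary framings}

For a bundle $W$ of rank $r$ and degree zero on $F$, let
$d(W)=\sum_i\mu_i(W)_+$. This is the largest degree of a subsheaf of $W$, and
it vanishes exactly when $W$ is semistable. We have
\begin{equation}\label{dW}
r\,d(W)\leq\langle W,W\rangle\leq2r\,d(W),\qquad
\dim\Aut W\leq r^2+2r\,d(W).
\end{equation}

\begin{lemma}\label{hecke}
Let $W=K\oplus Q$, with $\deg K=d(W)=d$ and $\Ext^1(Q,K)=0$. Put
$Q'=Q\otimes\calo(-F)|_F$ and $Z=\Ext^1(K,Q')$, and let $W_z$ be the
extension with class $z\in Z$. Let $k\geq C(q+d+1)$. Then $W$ is $(q,k)$-good
in each of the following cases.
\begin{itemize}
\item[(a)] Every $W_z$ is $(q,k-d)$-good.
\item[(b)] For a proper linear subspace $\Sigma\subset Z$, the bundle $W_z$
is $(q,k-d)$-good for $z\notin\Sigma$ and $(q-2,k-d)$-good for $z\in\Sigma$.
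\end{itemize}
\end{lemma}

\begin{proof}
Let $P$ be the moduli space of stable bundles $E$ with $c_2=k$ and an exact
sequence $0\to K\to E|_F\to Q\to0$. Let $P'$ be that of stable bundles $E'$
with $c_2=k-d$ and an exact sequence $0\to Q'\to E'|_F\to K\to0$. Since
$\Ext^1(Q,K)=0$, the map $N_k(W)\to P$ is a principal $\Hom(Q,K)$-bundle.

Choose Dolbeault representatives depending linearly on $z$. This realizes the
$W_z$ as a holomorphic family on the smooth bundle $W_0=Q'\oplus K$. Put
$N'=\bigcup_zN_{k-d}(W_z)$. By \eqref{vanish}, $N'\to Z$ is a submersion.
Also, $N'\to P'$ is a principal $\Hom(K,Q')$-bundle. Thus $P\simeq N_k(W)$
and $P'\simeq N'$.

The operations
\[
E'=\ker(E\to Q),\qquad E=\ker(E'\to K)\otimes\calo(F)
\]
are mutually inverse, exchange the two kinds of sequences, and preserve
irreducibility. So they identify open subsets of $P$ and $P'$ which contain
all irreducible bundles. We have $d(W_z)\leq d(W_0)=d$. By
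Corollary \ref{reducible} and \eqref{dW}, the complements of these open
subsets have codimension greater than $q$.

We compare the classifying maps. For a family of modifications, choose near
$F$ a smooth subbundle $\tilde K\subset E'$ complementary to $Q'$, and a
smooth subbundle $\tilde Q\subset E$ complementary to $K$. These are
contractible choices. The maps $E'\to E$ and $E(-F)\to E'$ then give
\[
E=\tilde K\oplus\tilde Q,\qquad E'=\tilde K\oplus\tilde Q(-F)
\]
near $F$. So, topologically, the modification keeps the bundle on
$X\setminus F$, and changes its identification at infinity by a fixed
isomorphism. This operation is a homotopy equivalence
$\cT_k(X,W)\simeq\cT_{k-d}(X,W_0)$.

It therefore suffices to show that $N'\to Z\times\cT_{k-d}(X,W_0)$ is a
$q$-equivalence. This is Lemma \ref{fibrewise}.
\end{proof}

\begin{proposition}\label{allgood}
Every bundle $W$ of rank $r$ and degree zero on $F$ is $(q,k)$-good for
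$k\geq C(q+d(W)+1)^4$.
\end{proposition}

\begin{proof}
Suppose first that $W$ is semistable. Its Jordan--H\"older factors are flat
line bundles, with multipliers $\nu_1,\dots,\nu_r\in\C^*$ defined modulo
$\alpha^\Z$. Choose them so that
\[
\varrho=\max|\nu_i|/\min|\nu_i|<|\alpha|^{-1}.
\]
Then distinct $\nu_i$ give non-isomorphic line bundles. By Atiyah's
classification \cite{At}, $W\cong W_g$ for a matrix $g$ with these
eigenvalues. If $\varrho<|\beta|^{-1}$, Corollary \ref{narrowgood} applies.

Otherwise, let $Q$ be the summand of $W$ belonging to an eigenvalue $\nu$ of
smallest modulus, and $K$ the sum of the other generalized eigenbundles.
Then $\Ext^1(Q,K)=0$. The multiplier of $\calo(-F)|_F$ is $\beta^{-1}$. So
every $W_z$ in Lemma \ref{hecke} is semistable, and its multipliers are
obtained by replacing $\nu$ with $\nu/\beta$. This does not increase
$\max|\nu_i|$ or $\varrho$, and it multiplies $\prod|\nu_i|$ by at least
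$|\beta|^{-1}$. After finitely many such steps we reach
$\varrho<|\beta|^{-1}$. Lemma \ref{hecke}(a) with $d=0$ changes neither $q$
nor $k$, so $W$ is $(q,k)$-good.

Now let $d=d(W)>0$, and argue by induction on $q+d$. Write
$W=K\oplus Q_0\oplus Q_-$, according to the sign of the slopes, and put
$Q=Q_0\oplus Q_-$. Then $\deg K=d$ and $\Ext^1(Q,K)=0$. The subspace
$\Sigma=\Ext^1(K,Q_0')$ of $Z$ is proper, because $\Ext^1(K,Q'_-)\neq0$.

We know that $d(W_z)\leq d$, and we claim that equality forces $z\in\Sigma$.
Let $H\subset W_z$ have degree $d$. The degree of $H\cap Q'$ is at most zero,
and a proper subsheaf of $K$ has degree less than $d$. So $H$ maps onto $K$,
and $H\cap Q'$ has degree zero and lies in $Q'_0$. The image of $H$ in
$W_z/Q_0'$ then splits the extension of $K$ by $Q'_-$, as claimed.

Since $k-d\geq C(q+d)^4$, the induction hypothesis gives the assumptions of
Lemma \ref{hecke}(b).
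\end{proof}

\subsection{The moduli space of instantons}

\begin{theorem}\label{main}
For $k\geq C(q+1)^4$, the inclusion $\cM_k\to\cB_k$ is a $q$-equivalence.
\end{theorem}

\begin{proof}
Let $\mathfrak M$ be the stack of stable $SL_r$-bundles on $X$ with $c_2=k$.
We first show that $\mathfrak M\to\Map_k(X,BSL_r)$ is a $q$-equivalence.

Let $\mathfrak F$ be the stack of $SL_r$-bundles $W$ on $F$ with
$d(W)\leq q$. It is a quotient stack of finite type, open in the stack of all
$SL_r$-bundles on $F$, with complement of codimension greater than $q$ by
\eqref{dW}. Let $\mathfrak M^\circ\subset\mathfrak M$ be its preimage, and
consider the square
\[
\begin{array}{ccc}
\mathfrak M^\circ&\longrightarrow&\Map_k(X,BSL_r)\\
\big\downarrow&&\big\downarrow\\
\mathfrak F&\longrightarrow&\Map(F,BSL_r).
\end{array}
\]
The bottom arrow is $(q+1)$-connected. Restriction to $F$ is smooth by
\eqref{vanish}, so $\mathfrak M^\circ\to\mathfrak M$ is $(q+1)$-connected as
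well.

We have $H^*(X,\calo(-F))=0$, since $h^0=h^2=\chi=0$. Also
$H^i(X,F;\Z)=0$ for $i\leq1$. So line bundles on $X$ trivialized along $F$,
holomorphic or topological, are classified by the discrete set
$H^2(X,F;\Z)$. Hence, over $W\in\mathfrak F$, the map from the left fibre to
the right homotopy fibre is the restriction of $N_k(W)\to\cT_k(X,W)$ to the
components where the framed determinant is trivial. It is a $q$-equivalence
by Proposition \ref{allgood}. Apply Lemma \ref{fibrewise}(a) to the pullback
of the right-hand fibration to $\mathfrak F$. We conclude that the top arrow
is a $q$-equivalence, and hence so is $\mathfrak M\to\Map_k(X,BSL_r)$.

Let $\mathcal G$ be the $SU(r)$ gauge group, and $\bar{\mathcal G}$ its
quotient by the centre $\Z/r$. Then $B\mathcal G\simeq\Map_k(X,BSL_r)$
\cite{AB}. Also $\cB_k\simeq B\bar{\mathcal G}$, because reducible
connections have infinite codimension. By the Kobayashi--Hitchin
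correspondence, $\mathfrak M$ has the homotopy type of the homotopy quotient
by $\mathcal G$ of the space of irreducible anti-self-dual connections. The
quotient of the same space by the free action of $\bar{\mathcal G}$ is
$\cM_k$. So $\cM_k\to\cB_k$ is a map over $K(\Z/r,2)$, which induces
$\mathfrak M\to B\mathcal G$ on homotopy fibres. It is therefore a
$q$-equivalence.
\end{proof}

\begin{corollary}\label{cohomology}
For $k\geq C(q+1)^4$, the ring $H^*(\cM_k;\Q)$ agrees in degrees less than
$q$ with the free graded-commutative algebra on the slant products
\[
c_j/[pt],\quad c_j/[S^1],\quad c_j/[S^3]\quad(2\leq j\leq r),\qquad
c_j/[X]\quad(3\leq j\leq r)
\]
of the universal rational Chern classes.
\end{corollary}

\begin{proof}
Rationally $\cB_k\simeq\Map_k(X,BSU(r))$ and
$BSU(r)\simeq\prod_{j=2}^rK(\Q,2j)$. A component of $\Map(X,K(\Q,2j))$ is the
product of the spaces $K(H^i(X;\Q),2j-i)$ for $i<2j$.
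\end{proof}

{\small
\begin{thebibliography}{BHMM}

\bibitem[At]{At} M. F. Atiyah, \emph{Vector bundles over an elliptic curve},
Proc. London Math. Soc. 7 (1957).

\bibitem[AB]{AB} M. F. Atiyah, R. Bott, \emph{The Yang--Mills equations over
Riemann surfaces}, Philos. Trans. Roy. Soc. London A 308 (1983).

\bibitem[AJ]{AJ} M. F. Atiyah, J. D. S. Jones, \emph{Topological aspects of
Yang--Mills theory}, Comm. Math. Phys. 61 (1978).

\bibitem[Au1]{Au1} A. Aumonier, \emph{An h-principle for complements of
discriminants}, arXiv:2112.00326.

\bibitem[Au2]{Au2} A. Aumonier, \emph{The topology of spaces of holomorphic
maps to projective space}, arXiv:2402.05500.

\bibitem[BG]{BG} E. Ballico, E. Gasparim, \emph{On the meagerness of the set
of irregular bundles on Hopf surfaces}, arXiv:2604.25238.

\bibitem[BHMM]{BHMM} C. P. Boyer, J. C. Hurtubise, B. M. Mann, R. J. Milgram,
\emph{The topology of instanton moduli spaces. I: The Atiyah--Jones
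conjecture}, Ann. of Math. 137 (1993).

\bibitem[BH]{BH} P. J. Braam, J. Hurtubise, \emph{Instantons on Hopf surfaces
and monopoles on solid tori}, J. Reine Angew. Math. 400 (1989).

\bibitem[Bu]{Bu} N. P. Buchdahl, \emph{Hermitian-Einstein connections and
stable vector bundles over compact complex surfaces}, Math. Ann. 280 (1988).

\bibitem[DL]{DL} J.-M. Dr\'ezet, J. Le Potier, \emph{Fibr\'es stables et
fibr\'es exceptionnels sur $\PP_2$}, Ann. Sci. \'Ecole Norm. Sup. 18 (1985).

\bibitem[Fr]{Fr} R. Friedman, \emph{Algebraic surfaces and holomorphic vector
bundles}, Springer, 1998.

\bibitem[Fu]{Fu} A. Fujiki, \emph{Countability of the Douady space of a
complex space}, Japan. J. Math. 5 (1979).

\bibitem[G1]{G1} E. Gasparim, \emph{The Atiyah--Jones conjecture for rational
surfaces}, Adv. Math. 218 (2008).

\bibitem[G2]{G2} E. Gasparim, \emph{Connected moduli of instantons on
$S^3\times S^1$}, arXiv:2508.19039.

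\bibitem[HM]{HM} J. C. Hurtubise, R. J. Milgram, \emph{The Atiyah--Jones
conjecture for ruled surfaces}, J. Reine Angew. Math. 466 (1995).

\bibitem[HL]{HL} D. Huybrechts, M. Lehn, \emph{The geometry of moduli spaces
of sheaves}, 2nd ed., Cambridge Univ. Press, 2010.

\bibitem[Ki]{Ki} F. Kirwan, \emph{Geometric invariant theory and the
Atiyah--Jones conjecture}, The Sophus Lie Memorial Conference, Scand. Univ.
Press, 1994.

\bibitem[Ko]{Ko} K. Kodaira, \emph{Complex structures on $S^1\times S^3$},
Proc. Nat. Acad. Sci. USA 55 (1966).

\bibitem[LT]{LT} M. L\"ubke, A. Teleman, \emph{The Kobayashi--Hitchin
correspondence}, World Scientific, 1995.

\bibitem[Mo]{Mo} R. Moraru, \emph{Integrable systems associated to a Hopf
surface}, Canad. J. Math. 55 (2003).

\bibitem[Ra]{Ra} G. Raptis, \emph{On Serre microfibrations and a lemma of
M.~Weiss}, Glasgow Math. J. 59 (2017).

\bibitem[Sa]{Sa} J. Sauloy, \emph{Syst\`emes aux $q$-diff\'erences singuliers
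r\'eguliers: classification, matrice de connexion et monodromie}, Ann. Inst.
Fourier 50 (2000).

\bibitem[Se]{Se} G. Segal, \emph{The topology of spaces of rational
functions}, Acta Math. 143 (1979).

\bibitem[Ta]{Ta} C. H. Taubes, \emph{The stable topology of self-dual moduli
spaces}, J. Differential Geom. 29 (1989).

\bibitem[Ti]{Ti} Y. Tian, \emph{The Atiyah--Jones conjecture for classical
groups and Bott periodicity}, J. Differential Geom. 44 (1996).

\bibitem[Ve]{Ve} M. Verbitsky, \emph{Stable bundles on positive principal
elliptic fibrations}, Math. Res. Lett. 12 (2005).

\bibitem[Wa]{Wa} C. Walter, \emph{Irreducibility of moduli spaces of vector
bundles on birationally ruled surfaces}, Algebraic geometry (Catania,
1993/Barcelona, 1994), Dekker, 1998.

\bibitem[Wi]{Wi} E. Witten, \emph{Instantons and the large $\mathcal N=4$
algebra}, arXiv:2407.20964.

\end{thebibliography}
}

\end{document}
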